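\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Proj}{Proj}

\title{A ruled residue theorem for function fields of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ruled residue theorem, ultrametric balls, limit key polynomials, defect, valued function fields}
\subjclass[2020]{Primary 13A18; Secondary 12J20, 14H05}

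\begin{document}

\begin{abstract}
In this paper we show that a valuation $v$ on a field $K$ has at most $g+1$ residue-transcendental extensions with non-ruled residue field to a function field $F/K$ of genus $g$, and at most $g$ if $F$ has a rational place. Both bounds are sharp, and nothing is assumed about the rank, the residue field or the defect of $v$. The bound $g+1$ was known for discrete valuations with perfect residue field. The proof adjoins to $K$ generic points of nests of ultrametric balls, which turns defect into ramification without changing residue fields. We also deduce that every henselian valued field is existentially closed in a henselian defectless field with the same residue field.
\end{abstract}

\maketitle

\section{Introduction}

Let $(K,v)$ be a valued field, with value group $vK$ and residue field $Kv$. Let $F/K$ be a function field in one variable of genus $g$, with $K$ algebraically closed in $F$. An extension $w$ of $v$ to $F$ is \emph{residue-transcendental} if $Fw/Kv$ is transcendental. Then $Fw/Kv$ is again a function field in one variable, and it is called \emph{ruled} if $Fw=\ell(t)$ for a finite extension $\ell$ of $Kv$. We consider the set
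\[
\Omega(F,v):=\{w\mid w\mbox{ is residue-transcendental and }Fw/Kv\mbox{ is not ruled}\}.
\]
Our aim is to prove that, for every valuation $v$,
\begin{equation}\label{goal}
|\Omega(F,v)|\le g+1.
\end{equation}

The problem starts with the Ruled Residue Theorem, conjectured by Nagata \cite{Nag} and proved by Ohm \cite{Ohm}, which says that $\Omega(K(x),v)$ is empty. For a general $F$, a non-ruled residue field either has positive genus or is the function field of a conic without rational points. The first kind is controlled by the genus inequality of Mathieu \cite{Mat} and Green, Matignon and Pop \cite{GMP}. That inequality gives no bound for the number of conics.

Becher and Grimm \cite{BG} proved \eqref{goal} when $v$ is discrete of rank one and $Kv$ is perfect, by using regular models. For other valuations, the results we know of concern special curves and exclude small residue characteristics. Conics were studied by Khanduja and Garg \cite{KG}, and by Becher and Gupta \cite{BGu}, who proved $|\Omega(F,v)|\le1$ in residue characteristic different from $2$. Becher, Gupta and Mishra \cite{BGM} obtained the same bound for elliptic curves in residue characteristic different from $2$ and $3$. Gupta and Mishra \cite{GM} proved that $\Omega(F,v)$ is finite for hyperelliptic curves, if the residue characteristic is zero or exceeds the degree of the curve. These works leave open whether \eqref{goal} holds in general. As far as we know, even the finiteness of $\Omega(F,v)$ was open.

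The difficulty is the following. The bound is not hard to prove if the curve has a model with reduced special fibre in which the given valuations appear as components. The obstructions to such a model are ramification and defect. They can be removed by a finite extension of $K$ \cite{Epp,BLR,KuhlS}, but a finite extension may split the conics that we want to count.

We use transcendental extensions instead, and we take the tool from Nart, Novacoski and Peruginelli \cite{NNP}. They describe key polynomials by means of balls in the algebraic closure. In particular, the limit key polynomials of a descending chain of balls are the minimal polynomials of the elements of least degree in its intersection. This description can be read over $K$ and over $F$ for the same chain. If $x$ is a generic point of a chain centered in $K$, then the residue fields of $K(x)$ and $F(x)$ are those of $K$ and $F$, while the ramification index gets multiplied by the quotient of the numbers of roots that the two limit key polynomials have in the intersection (Corollary \ref{index}). For instance, let $K$ have characteristic $p$ and let $K(a^{1/p})/K$ be immediate of degree $p$. If $x$ is a generic point of the chain of balls centered in $K$ that contain $a^{1/p}$, then $K(x,a^{1/p})/K(x)$ is totally ramified.

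The first main result (Theorem \ref{elimination}) says that finitely many base changes of this kind, together with henselizations and Gauss extensions, remove all defect and ramification from a given finite set of residue-transcendental valuations. These base changes preserve the genus of $F$, and they never make a non-ruled residue field ruled.

The second main result (Theorem \ref{main}) is a weighted form of \eqref{goal}:
\[
\sum_{w\in\Omega(F,v)}\max\{1,\,g(Fw/Kv)\}\le g+1.
\]
The right-hand side can be replaced by $g$ if $F$ has a rational place, or if some residue field has positive genus. Finally, in Section \ref{secDefectless} we apply the same construction to finite extensions, and we show that a henselian field is always existentially closed in a henselian defectless one with the same residue field (Theorem \ref{ec}).

Several ingredients come from earlier work. The valuations attached to chains of balls go back to Ostrowski and Kaplansky \cite{Kap}; see \cite{PS,KuhlAT,VT} for recent accounts. The relation between limit key polynomials and defect is due to Vaqui\'e \cite{Vaq} (see also \cite{NN}). Absorbing ramification by a generic root of a uniformizer is a familiar device in the discrete case, and our reduction of Riemann--Roch spaces follows \cite{GMP}. What we believe to be new is the elimination of defect by generic points (Proposition \ref{progress}) and its consequences.

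\section{Preliminaries}

Valuations are Krull valuations, written additively and considered up to equivalence. We write $\Gamma$ for the divisible hull of $vK$. For every valued field $(L,w)$ we fix an extension of $w$ to the algebraic closure $\ol L$, still called $w$, and we denote the henselization by $L^h$. General facts on valuations can be found in \cite{EP}.

\subsection{Monomial valuations}
For $a\in\ol L$ and $\delta\in w\ol L$, consider the ball $B(a,\delta)=\{c\in\ol L\mid w(c-a)\ge\delta\}$ and the valuation on $\ol L(x)$ given by
\[
w_{a,\delta}\Big(\sum\nolimits_k c_k(x-a)^k\Big)=\min_k\{w(c_k)+k\delta\}.
\]

\begin{lemma}\label{gauss}
Let $\gamma\in w\ol L$ have order $n$ modulo $wL$, and take $z\in L$ with $w(z)=n\gamma$. The restriction of $w_{0,\gamma}$ to $L(x)$ has value group $wL+\Z\gamma$ and residue field $Lw(\tau)$, where the residue $\tau$ of $x^n/z$ is transcendental over $Lw$.
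\end{lemma}

\begin{proof}
The value group and the transcendence of $\tau$ are read from the definition. In a polynomial, the monomials of least value have exponents congruent modulo $n$. Hence every residue is a rational function of $\tau$ over $Lw$.
\end{proof}

\subsection{Nests and limit key polynomials}

\begin{definition}
A \textbf{nest} over $K$ is a family $\cN=(a_i,\delta_i)_{i\in I}$ in $K\times\Gamma$, indexed by a nonempty totally ordered set without last element, such that
\[
\delta_i<\delta_j\quad\mbox{and}\quad v(a_j-a_i)\ge\delta_i\qquad\mbox{for all }i<j.
\]
A \textbf{point} of $\cN$ in a valued extension $(L,w)$ of $(K,v)$ is an element $c\in L$ with $w(c-a_i)\ge\delta_i$ for all $i$.
\end{definition}

A nest over $K$ is also a nest over $L$. Its points in $\ol L$ form the set
\[
B_L:=\bigcap_{i\in I}B(a_i,\delta_i)\subseteq\ol L.
\]
The valuations $w_{a_i,\delta_i}$ on $L[x]$ form an increasing family. A nonzero polynomial is \textbf{unstable} if its value under this family is not eventually constant, and a monic unstable polynomial of least degree is a \textbf{limit key polynomial} for $\cN$ over $L$.

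\begin{theorem}\label{NNPthm}\cite[Proposition 6.1 and Theorem 6.2]{NNP}
A nonzero polynomial in $L[x]$ is unstable if and only if it has a root in $B_L$. The limit key polynomials over $L$ are the minimal polynomials of the elements of $B_L$ of least degree over $L$.
\end{theorem}

We need to count these roots. For nonzero $P\in L[x]$, let $h(P)$ be the number of roots of $P$ in $B_L$, with multiplicities. If $c\in B_L$, then $w_{a_i,\delta_i}(x-c)=\delta_i$ for all $i$. If $c\in\ol L\setminus B_L$, then $w(a_i-c)$ is eventually constant and smaller than $\delta_i$, and it equals $w_{a_i,\delta_i}(x-c)$. By factoring $P$ we get an element $\beta(P)\in w\ol L$ such that
\begin{equation}\label{betah}
w_{a_i,\delta_i}(P)=\beta(P)+h(P)\delta_i\qquad\mbox{for all large }i.
\end{equation}
The left-hand side is computed from the expansion of $P$ at $a_i$. Therefore $\beta(P)$ and $h(P)$ do not depend on the extension of $w$ to $\ol L$, and they do not change when $L$ is enlarged.

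\begin{lemma}\label{allroots}
If $K$ is henselian and $B_K\ne\emptyset$, there is a nonconstant $\chi\in K[x]$ with $h(\chi)=\deg\chi$.
\end{lemma}

\begin{proof}
The automorphisms of $\ol K/K$ preserve $v$ and fix the $a_i$, so they preserve $B_K$. Take the minimal polynomial of any element of $B_K$.
\end{proof}

\subsection{Residual extensions}
We say that a valued extension $(F,w)$ of $(K,v)$ is \textbf{residual} if $F/K$ is finitely generated and $\trdeg Fw/Kv=\trdeg F/K$. Finite extensions and residue-transcendental function fields in one variable are residual. Lifting a transcendence basis of $Fw/Kv$, we obtain a subfield with value group $vK$ over which $F$ is finite. Hence
\[
e(w/v):=(wF:vK)<\infty,
\]
and we may regard $wF$ as a subgroup of $\Gamma$.

Nonzero elements $b_1,\dots,b_r\in F$ are \textbf{orthogonal} over $K$ if $w(\sum c_jb_j)=\min_j w(c_jb_j)$ for all $c_j\in K$. We say that $(F,w)$ is \textbf{separated} over $K$ if every finite-dimensional $K$-subspace of $F$ has an orthogonal basis.

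\subsection{Function fields}
From now on, function fields are in one variable. The genus $g(E/k)$ of a function field is taken over its constant field $\ell$, the algebraic closure of $k$ in $E$. Recall that $E/k$ is ruled if and only if it has genus zero and a place of degree one over $\ell$. Define the \textbf{weight}
\[
\rho(E/k):=\begin{cases}0&\mbox{if $E/k$ is ruled},\\ \max\{1,\,g(E/k)\}&\mbox{otherwise}.\end{cases}
\]
We shall use two classical facts about a single valuation.

\begin{theorem}\label{single}
Let $E/k$ be a function field and $w$ a valuation on $E$ such that $Ew/kw$ is transcendental.
\begin{enumerate}
\item[(i)] If $E/k$ is ruled, then $Ew/kw$ is ruled \cite{Ohm}.
\item[(ii)] We have $g(Ew/kw)\le g(E/k)$ \cite{Mat}, \cite[Theorem 3.1]{GMP}.
\end{enumerate}
In particular, $\rho(Ew/kw)\le\rho(E/k)$.
\end{theorem}

Let $F/K$ be a function field with constant field $K$, and take $f\in F\setminus K$. Denote by $V(f)$ the set of extensions $w$ of $v$ to $F$ such that $w(f)=0$ and the residue $\bar f$ is transcendental over $Kv$. These are the extensions of the Gauss valuation of $K(f)$. Thus $V(f)$ is finite, and the fundamental inequality reads
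\begin{equation}\label{fund}
\sum_{w\in V(f)}n(w)\le[F:K(f)],\qquad n(w):=e(w/v)\,[Fw:Kv(\bar f)].
\end{equation}

\begin{lemma}\label{commonf}
Let $w_1,\dots,w_s$ be distinct residue-transcendental extensions of $v$ to $F$, with valuation rings $\cO_{w_j}$. The map $\bigcap_j\cO_{w_j}\to\prod_jFw_j$ is onto. In particular, all $w_j$ belong to $V(f)$ for some $f$.
\end{lemma}

\begin{proof}
A nonzero convex subgroup of $w_jF$ meets $vK$ nontrivially, so a proper coarsening of $w_j$ does not extend $v$. Hence the rings $\cO_{w_j}$ are pairwise incomparable, and \cite[Theorem 3.2.7]{EP} applies.
\end{proof}

\section{Generic points of nests}

In this section, $\cN=(a_i,\delta_i)_{i\in I}$ is a nest over $K$ with no point in $K$, and $(L,w)$ is an extension of $(K,v)$ with $wL\subseteq\Gamma$.

Since $a_i$ is not a point of $\cN$, we have $v(a_i-a_j)<\delta_j$ for some $j>i$. The value $\delta_i':=v(a_i-a_j)$ is the same for all such $j$, and
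\begin{equation}\label{deltaprime}
\delta_i\le\delta_i'<\delta_j,\qquad w(a_i-c)=\delta_i'\quad\mbox{for all }c\in B_L.
\end{equation}
Fix an ultrafilter $\cU$ on $I$ containing all nonempty final segments, and consider the ultrapowers $K^\cU\subseteq L^\cU$, with the valuation $w^\cU$ taking values in $\Gamma^\cU$. Let
\[
x\in K^\cU\quad\mbox{and}\quad\delta\in\Gamma^\cU
\]
be the classes of $(a_i)$ and $(\delta_i')$. By \eqref{deltaprime}, no value is taken by $\delta'_i$ for cofinally many $i$. Hence $\delta\notin\Gamma$, and the sum $\Gamma+\Z\delta$ is direct because $\Gamma$ is divisible.

\begin{definition}
We call $x$ the \textbf{generic point} of $\cN$, and we denote by $w_\cN$ the restriction of $w^\cU$ to $L(x)$.
\end{definition}

The element $x$ is a point of $\cN$, and the restriction of $w_\cN$ to $K(x)$ is $v_\cN$, whatever $(L,w)$ is.

\begin{proposition}\label{generic}
The element $x$ is transcendental over $L$, and the following hold.
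\begin{enumerate}
\item[(i)] For nonzero $P\in L[x]$, we have $w_\cN(P)=\beta(P)+h(P)\delta$. If $h(P)=0$, then $P(x)/P(a_i)$ has residue $1$ for all large $i$.
\item[(ii)] If $B_L=\emptyset$, then $L(x)/L$ is immediate.
\item[(iii)] Suppose that $B_L\ne\emptyset$, and let $\phi$ be a limit key polynomial over $L$. If $P=\sum_kP_k\phi^k$ is nonzero, with $\deg P_k<\deg\phi$, then
\[
w_\cN(P)=\min_kw_\cN(P_k\phi^k),
\]
and the minimum is attained only once. The value group of $L(x)$ is $wL\oplus\Z\, w_\cN(\phi)$, and its residue field is $Lw$.
\end{enumerate}
\end{proposition}

\begin{proof}
Factoring $P$ and using \eqref{deltaprime}, we get $w(P(a_i))=\beta(P)+h(P)\delta_i'$ for large $i$. This shows that $P(x)\ne0$ and gives its value. Suppose that $h(P)=0$. For large $i$, all $j>i$ and every root $c$ of $P$, we have $w(a_j-a_i)\ge\delta_i>w(a_i-c)$. Hence $P(a_j)/P(a_i)$ has residue $1$, and so does $P(x)/P(a_i)$. This proves (i), and (ii) follows.

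In (iii), Theorem \ref{NNPthm} gives $h(\phi)>0$, and $h(P_k)=0$ whenever $P_k\ne0$. The values of the nonzero terms $P_k\phi^k$ have distinct coefficients $kh(\phi)$ in $\delta$, so they are distinct. By (i), every nonzero element of $L(x)$ is therefore of the form $c\,\phi^ku$, with $c\in L^\times$, $k\in\Z$ and $u$ of residue $1$. This gives the value group and the residue field.
\end{proof}

When $B_L\neq\emptyset$, we write $h_L:=h(\phi)$. By Proposition \ref{generic}, $h_L$ is the positive generator of the group of coefficients of $\delta$ in the values of $L(x)$. The next observation will let us work over fields that are not henselian.

\begin{corollary}\label{hdeg}
Suppose that $h(\chi)=\deg\chi$ for some nonconstant $\chi\in L[x]$. Then $h_L=\deg\phi$ for every limit key polynomial $\phi$ over $L$.
\end{corollary}

\begin{proof}
Let $\chi_k\phi^k$ be the term of least value in the $\phi$-expansion of $\chi$. Then $k\,h(\phi)=h(\chi)=\deg\chi\ge k\deg\phi$, and $k>0$. Thus $h(\phi)\ge\deg\phi$, and the other inequality is obvious.
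\end{proof}

\begin{corollary}\label{index}
Let $(F,w)$ be a residual extension of $(K,v)$. Then $(F(x),w_\cN)$ is a residual extension of $(K(x),v_\cN)$, with residue field extension $Fw/Kv$. Moreover:
\begin{enumerate}
\item[(i)] If $B_K=\emptyset$, then $F(x)/F$ and $K(x)/K$ are immediate.
\item[(ii)] If $B_K\ne\emptyset$, then $h_F$ divides $h_K$ and
\[
e(w_\cN/v_\cN)=e(w/v)\,h_K/h_F.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The statement on residue fields is contained in Proposition \ref{generic}.

For (i) we must show that $B_F=\emptyset$. Suppose that $y\in B_F$. No element $c\in\ol K$ is a point of $\cN$, so $y$ is transcendental over $K$, and $(y-c)/(a_i-c)$ has residue $1$ for large $i$. Hence $\ol K(y)/\ol K$ is immediate. Then $\trdeg Fw/Kv\le\trdeg \ol F/\ol K(y)=\trdeg F/K-1$, which is a contradiction.

For (ii), consider the homomorphism taking a value to its coefficient in $\delta$. On the value group of $F(x)$ it has kernel $wF$ and image $h_F\Z$. On that of $K(x)$ it has kernel $vK$ and image $h_K\Z$.
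\end{proof}

\section{Eliminating defect and ramification}

We consider three kinds of \textbf{elementary base changes} $(K,v)\subseteq(K',v')$. Each one transforms a residual extension $(F,w)$ of $(K,v)$ into a residual extension $(F',w')$ of $(K',v')$.
\begin{enumerate}
\item[(H)] $K'=K^h$, and $F'$ is the compositum $FK^h$ inside the henselization of $(F,w)$.
\item[(N)] $(K',v')=(K(x),v_\cN)$ and $(F',w')=(F(x),w_\cN)$, for a nest $\cN$ over $K$ with no point in $K$.
\item[(G)] $(K',v')=(K(x),v_{0,\gamma})$ and $(F',w')=(F(x),w_{0,\gamma})$, for some $\gamma\in\Gamma$.
\end{enumerate}
We keep the notation $K',v',F',w'$ for the result of a finite sequence of such steps. If $K$ is algebraically closed in $F$, then $F\otimes_KK^h$ is a field, so in all three cases the field $F'$ does not depend on $w$. This section is devoted to the following theorem.

\begin{theorem}\label{elimination}
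Let $F/K$ be a function field with constant field $K$, and let $f\in F\setminus K$. There is a finite sequence of elementary base changes after which every extension to $F'$ of the Gauss valuation of $K'(f)$ has value group $v'K'$ and is separated over $K'$.
\end{theorem}

\subsection{Turning defect into ramification}
Steps of type (H) are immediate on both fields. Together with Corollary \ref{index}, this shows that steps of types (H) and (N) preserve the residue fields and never decrease $e(w/v)$.

\begin{proposition}\label{progress}
Let $K$ be henselian, and let $(F,w)$ be a residual extension that is not separated over $K$. There is a finite sequence of steps of types {\rm(H)} and {\rm(N)} such that $e(w'/v')>e(w/v)$.
\end{proposition}

\begin{proof}
Let $W\subseteq F$ be a subspace with an orthogonal basis $b_1,\dots,b_r$, and let $z\in F\setminus W$. If the set
\[
S:=\{w(z-u)\mid u\in W\}
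\]
has a maximum, attained at $u$, then $b_1,\dots,b_r,z-u$ are orthogonal. Since $F$ is not separated, we can therefore choose $W$ and $z$ so that $S$ has no maximum.

For each $\gamma\in S$ take $u_\gamma=\sum_ja_{j,\gamma}b_j\in W$ with $w(z-u_\gamma)=\gamma$. For $\gamma<\gamma'$ we have $w(u_{\gamma'}-u_\gamma)=\gamma$. By orthogonality, the families
\[
\cN_j:=\big(a_{j,\gamma},\ \gamma-w(b_j)\big)_{\gamma\in S},\qquad 1\le j\le r,
\]
are nests over $K$.

We shall perform base changes, writing $M\subseteq E$ for the current pair of fields and $w$ for the current valuation. Let $W_M\subseteq E$ be the $M$-span of $b_1,\dots,b_r$. Consider the following condition, which holds for $M=K$:
\begin{equation}\label{star}
\mbox{for every $u\in W_M$ there is $\gamma\in S$ with $w(z-u)\le\gamma$.}
\end{equation}
It fails as soon as every $\cN_j$ has a point $c_j\in M$. Indeed, $u=\sum_jc_jb_j$ then satisfies $w(u-u_\gamma)\ge\gamma$, and so $w(z-u)\ge\gamma$, for all $\gamma\in S$. Thus it is enough to give points to all the nests by steps which either preserve \eqref{star} or increase the ramification index.

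\smallskip
\emph{Step 1: nests with no algebraic point.} Suppose that $M$ is henselian, that \eqref{star} holds, and that some $\cN_j$ has no point in $\ol M$. Apply (N) to $\cN_j$, followed by (H), and call the result $M'\subseteq E'$. By Corollary \ref{index}, $E'/E$ is immediate.

The ultrapower $M^\cU$ is henselian, so it contains a henselization of $M(x)$. By the uniqueness of the henselization of $M(x)$ inside $(E^\cU)^h$, we may identify $M'$ with this subfield of $M^\cU$, and $E'$ with the valued subfield $E(x)M'$ of $E^\cU$. Any $u'\in W_{M'}$ is then the class of a family $(u_i)$ in $W_M$, and $w(z-u')$ is the class of the family of finite values $w(z-u_i)$. This class lies in $wE'=wE$. Hence it equals $w(z-u_i)$ for some $i$, and \eqref{star} holds for $M'$.

Now $\cN_j$ has a point in $M'$. After at most $r$ repetitions we reach a henselian $M$ satisfying \eqref{star} such that every $\cN_j$ has a point in $\ol M$. By Lemma \ref{allroots}, for every $j$ there is a nonconstant polynomial $\chi_j$ over $M$ all of whose roots are points of $\cN_j$. By \eqref{betah}, $\chi_j$ keeps this property over all larger fields.

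\smallskip
\emph{Step 2: the remaining nests.} From now on we do not henselize. Suppose that \eqref{star} holds and that $\cN_j=(a_i,\delta_i)_i$ has no point in $M$. Apply (N) to $\cN_j$. Let $\phi\in M[x]$ be a limit key polynomial over $M$. Corollary \ref{hdeg}, applied to $\chi_j$, gives $h_M=\deg\phi$.

If $h_E<h_M$, the ramification index increases by Corollary \ref{index}, and we are done. Suppose that $h_E=h_M$. For nonzero $P\in E[x]$ with $\deg P<\deg\phi$, the number $h(P)$ is a multiple of $\deg\phi$ and is at most $\deg P$, so it is zero. Hence $\phi$ is also a limit key polynomial over $E$.

Take $u'\in W_{M(x)}$ and write
\[
z-u'=P/Q,\qquad P=Qz-\sum\nolimits_lR_lb_l,\qquad Q,R_l\in M[x],\quad Q\ne0.
\]
Since $\phi\in M[x]$, the coefficients of the $\phi$-expansions of these polynomials satisfy $P_k=Q_kz-\sum_lR_{l,k}b_l$. Choose $k$ with $w(Q)=w(Q_k\phi^k)$. For large $i$ we have $Q_k(a_i)\ne0$ and
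\[
P_k(a_i)/Q_k(a_i)=z-u,\qquad\mbox{for some }u\in W_M.
\]
In particular $P_k\ne0$, by \eqref{star}. Proposition \ref{generic} now gives, for large $i$,
\[
w(z-u')\le w(P_k\phi^k)-w(Q_k\phi^k)=w\big(P_k(a_i)/Q_k(a_i)\big)=w(z-u).
\]
Therefore \eqref{star} holds for $M(x)$.

After at most $r$ steps of this kind, all the nests would have points, and \eqref{star} would fail. So one of these steps increases the ramification index.
\end{proof}

\subsection{Behaviour of function fields}

\begin{lemma}\label{behaviour}
Let $F/K$ be a function field of genus $g$ with constant field $K$, let $f\in F\setminus K$, and perform an elementary base change.
\begin{enumerate}
\item[(i)] $F'/K'$ has constant field $K'$ and genus $g$, and $[F':K'(f)]=[F:K(f)]$. If $F/K$ has a place of degree one, so does $F'/K'$.
\item[(ii)] The map $w\mapsto w'$ is an injection of $V(f)$ into the corresponding set $V'(f)$ for $F'/K'$, and $n(w')\ge n(w)$.
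\item[(iii)] For $w\in V(f)$, the genus and the weight of $F'w'/K'v'$ are at least those of $Fw/Kv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the regular projective curve with function field $F$. The extension $K'/K$ is separable, so $X_{K'}$ is regular. By flat base change, it has $H^0(\cO)=K'$ and $\dim H^1(\cO)=g$. Its function field is $F'$, and (i) follows.

The map $w\mapsto w'$ is injective because $w'$ extends $w$. For steps of types (H) and (N), the remaining claims hold because the residue fields do not change and $e(w/v)$ does not decrease.

Consider a step of type (G). Let $n_K$ and $n_F$ be the orders of $\gamma$ modulo $vK$ and $wF$, and put $m=n_K/n_F$. By Lemma \ref{gauss},
\[
F'w'=Fw(\tau),\qquad K'v'=Kv(t),\qquad t=u\tau^m\quad\mbox{for some }u\in(Fw)^\times,
\]
and $e(w'/v')=e(w/v)/m$. Since $t$ is transcendental over $Fw$, the residue $\bar f$ is transcendental over $K'v'$, and
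\[
[F'w':K'v'(\bar f)]=m\,[Fw:Kv(\bar f)].
\]
Thus $n(w')=n(w)$. Finally, the $\tau$-adic valuation of $Fw(\tau)$ has residue field $Fw$, and its restriction to $Kv(t)$ has residue field $Kv$. So (iii) follows from Theorem \ref{single}.
\end{proof}

\subsection{Proof of Theorem \ref{elimination}}
By \eqref{fund} and Lemma \ref{behaviour}, the sum of the numbers $n(w')$ over $V'(f)$ is at most $[F:K(f)]$ for every finite sequence of elementary base changes. Choose a sequence for which it is largest, and rename the result $F/K$. By Lemma \ref{behaviour}, any further sequence maps $V(f)$ bijectively onto $V'(f)$ and preserves each $n(w)$.

Let $\Delta\subseteq\Gamma$ be the sum of the groups $wF$, for $w\in V(f)$. The quotient $\Delta/vK$ is finite. Apply (G) to representatives of a set of generators, and then apply (H). By Lemma \ref{gauss}, we get $w'F'=\Delta=v'K'$ for all $w'\in V'(f)$.

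The field $K'$ is henselian. If some $w'$ were not separated, Proposition \ref{progress} would give further steps that increase its ramification index and preserve the residue fields. They would increase $n(w')$, which is impossible.\hfill$\Box$

\section{Non-ruled residue fields}

We can now prove the bound announced in the introduction.

\begin{theorem}\label{main}
Let $(K,v)$ be any valued field, and let $F/K$ be a function field of genus $g$ with constant field $K$. Then
\[
\sum_w\rho(Fw/Kv)\le g+1,
\]
where $w$ runs over the residue-transcendental extensions of $v$ to $F$. The sum is at most $g$ if $F/K$ has a place of degree one, or if some $Fw/Kv$ has positive genus. In particular, $|\Omega(F,v)|\le g+1$.
\end{theorem}

The proof needs two auxiliary results. The first builds a reduced special fibre, and the second counts its components.

\subsection{The reduced fibre}

\begin{proposition}\label{fibre}
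Let $F/K$ be as in Theorem \ref{main} and let $f\in F\setminus K$. Suppose that every $w\in V(f)$ is separated over $K$ and satisfies $wF=vK$. Then there is a connected reduced projective curve $Y$ over $k=Kv$, with $\chi(\cO_Y)=1-g$, whose irreducible components have function fields $Fw$, for $w\in V(f)$. If $F/K$ has a place of degree one, then $Y(k)\ne\emptyset$.
\end{proposition}

\begin{proof}
Let $(\cO,\fm)$ be the valuation ring of $v$. The ring $R=\bigcap_{w\in V(f)}\cO_w$ is the integral closure in $F$ of the Gauss valuation ring $\cO[f]_{\fm[f]}$. Let $D$ be the pole divisor of $f$ and, for $n\ge0$, let $A_n=L(nD)\cap R$.

For each $w$, the space $L(nD)$ has an orthogonal basis, which we can scale to have value zero. Hence $L(nD)\cap\cO_w$ is a finite free $\cO$-module. Embed $A_n$ diagonally in the direct sum of these modules. The quotient is finitely generated and torsion-free, hence free. Therefore $A_n$ is free of rank $\dim_KL(nD)$. Since all values lie in $vK$, the kernel of $A_n\to\prod_wFw$ is $\fm A_n$. Put
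\[
\cA=\bigoplus_{n\ge0}A_nT^n,\qquad \ol\cA=\cA/\fm\cA\subseteq\prod_wFw[T].
\]
The ring $\ol\cA$ is reduced, and it is torsion-free over $k[T,\bar fT]$.

Take $z\in A_n$. Its minimal polynomial over $K(f)$ has coefficients in $K[f]\cap\cO[f]_{\fm[f]}=\cO[f]$. Similarly, $z/f^n$ is integral over $\cO[1/f]$. Hence the residue of $z$ in $Fw$ lies in $L(nD_w)$, where $D_w$ is the pole divisor of $\bar f$ in $Fw$. Each $\bigoplus_nL(nD_w)T^n$ is a finite module over $k[T,\bar fT]$, and therefore so is $\ol\cA$. By Nakayama's lemma, applied in each degree, $\cA$ is a finite module over $\cO[T,fT]$.

Thus $\cX=\Proj\cA$ is an integral scheme, finite over $\mathbb P^1_\cO$, and hence proper over $\cO$. Its generic fibre is the regular projective curve with function field $F$. Its special fibre $Y=\Proj\ol\cA$ is reduced, and all components of $Y$ dominate $\mathbb P^1_k$. For large $n$, Riemann--Roch gives
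\[
\chi(\cO_Y(n))=\dim_kA_n/\fm A_n=n\deg D+1-g,
\]
so that $\chi(\cO_Y)=1-g$.

The union of the $A_n$ is the integral closure of $\cO[f]$ in $F$, and its localization at $\fm[f]$ is $R$. The map $R\to\prod_wFw$ is onto by Lemma \ref{commonf}. Hence the total ring of fractions of $Y$ is $\prod_wFw$.

The ring $\cO$ is normal, $\cX$ is integral and proper over it, and the global functions on the generic fibre are $K$. By Zariski's connectedness theorem, which needs no noetherian hypothesis \cite[Tag 0AY8]{Stacks}, $Y$ is connected. Finally, a $K$-point of $\cX$ extends to an $\cO$-point by properness, and this gives a $k$-point of $Y$.
\end{proof}

\subsection{Counting components}

\begin{lemma}\label{count}
Let $Y$ be a connected reduced projective curve over a field $k$, with $\chi(\cO_Y)=1-g$ and $g\ge0$. Let $E_1,\dots,E_n$ be the function fields of its irreducible components. Then $\sum_i\rho(E_i/k)\le g+1$. The sum is at most $g$ if $Y(k)\ne\emptyset$ or if some $E_i$ has positive genus.
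\end{lemma}

\begin{proof}
Let $\nu_i\colon Z_i\to Y_i$ be the normalization of the $i$-th component. Denote by $g_i$ its genus, by $\rho_i$ its weight, and by $r_i$ the degree of its constant field over $k$. Then $\chi(\cO_{Z_i})=r_i(1-g_i)$. A closed point $Q\in Z_i$ has degree at least $r_i$ over $k$, and at least $2r_i$ if $E_i$ has genus zero and is not ruled. In all cases,
\begin{equation}\label{cost}
[k(Q):k]-\chi(\cO_{Z_i})\ge r_i\rho_i.
\end{equation}

Let $C\subseteq Y$ be a reduced closed subscheme that meets $Y_i$ and does not contain it. Let $C'=C\cup Y_i$, with the reduced structure, and choose $Q\in Z_i$ above a point of $C$. The injection $\cO_{C'}\to\cO_C\oplus\nu_{i*}\cO_{Z_i}$ has a cokernel of finite length. Taking the difference of the values at $Q$ maps this cokernel onto $k(Q)$. By \eqref{cost},
\[
\chi(\cO_{C'})\le\chi(\cO_C)-r_i\rho_i.
\]
Since $Y$ is connected, we can add its components one at a time in this way. If we start from a $k$-point, we obtain $\sum_ir_i\rho_i\le g$. If we start from any component $Y_1$, and use $\chi(\cO_{Y_1})\le\chi(\cO_{Z_1})$, we obtain
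\begin{equation}\label{rooted}
g-1\ge r_1(g_1-1)+\sum_{i\ge2}r_i\rho_i.
\end{equation}
If some component has positive genus, we take it as $Y_1$, and \eqref{rooted} gives $\sum_i\rho_i\le g$.

Otherwise, $\sum_i\rho_i$ is the number $s$ of non-ruled components, and we may assume that $s\ge2$. Take as $Y_1$ a non-ruled component with $r_1$ as small as possible. Then \eqref{rooted} gives $g-1\ge(s-2)r_1\ge s-2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It is enough to bound the sum over a finite set $w_1,\dots,w_s$ of residue-transcendental extensions. If some residue field has positive genus, we include its valuation in the set. By Lemma \ref{commonf}, all $w_j$ belong to $V(f)$ for some $f$.

Apply Theorem \ref{elimination}. By Lemma \ref{behaviour}, $F'/K'$ has genus $g$, the valuations $w_j'\in V'(f)$ are distinct, and
\[
\rho(Fw_j/Kv)\le\rho(F'w_j'/K'v').
\]
A place of degree one, or a residue field of positive genus, persists under the base change. By Proposition \ref{fibre}, the fields $F'w_j'$ are the function fields of distinct components of a connected reduced curve with Euler characteristic $1-g$. Lemma \ref{count} concludes the proof.\hfill$\Box$

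\medskip
For $g\le1$ we obtain the bounds of \cite{BGu} and \cite{BGM} with no restriction on the residue characteristic.

\begin{corollary}
If $F/K$ is the function field of a smooth conic or of an elliptic curve, then $|\Omega(F,v)|\le1$ for every valuation $v$ on $K$.
\end{corollary}

\begin{remark}
Both bounds of Theorem \ref{main} are attained in every genus, already for discrete valuations (compare \cite{BG}). Over $\mathbb R((t))$, with $v(t)=1$, the curve
\[
y^2=-\prod_{j=0}^g(x^2+t^{2j})
\]
has genus $g$. For $0\le i\le g$, the extension of $v_{0,i}$ has as residue field the function field of the conic $Y^2=-(X^2+1)$, which has no real point. Over $\mathbb C((t))$, the curve
\[
y^2=x\prod_{j=1}^g(x^2-t^{4j})
\]
has genus $g$ and a rational point. For $1\le i\le g$, the extension of $v_{0,2i}$ has as residue field the function field of the elliptic curve $Y^2=X(X^2-1)$.
\end{remark}

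\section{On defectless fields}\label{secDefectless}

A finite extension $(L,w)$ of a henselian field $(K,v)$ is \textbf{defectless} if $[L:K]=e(w/v)[Lw:Kv]$. The field $K$ is defectless if all its finite extensions are. Since finite extensions are residual, Proposition \ref{progress} applies to them too.

\begin{theorem}\label{ec}
Every henselian valued field $(K,v)$ is existentially closed, as a valued field, in a henselian defectless field with residue field $Kv$.
\end{theorem}

\begin{proof}
Call an extension $M'/M$ of henselian fields \emph{good} if the residue fields agree, $vM'/vM$ is torsion-free, and $M$ is existentially closed in $M'$. Good extensions are stable under composition and under unions of chains. They are regular, so the compositum $LM'$ with a finite extension $L/M$ is well defined. If $L/M$ is defectless, then so is $LM'/M'$, because the ramification index and the residue degree cannot decrease.

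Let $M$ be henselian. A finite sequence of steps of types (H) and (N), ending with (H), gives a good extension of $M$. The first two conditions follow from Proposition \ref{generic}. For the third, we check that each field in the sequence embeds over $M$ in an elementary extension of $M$. This persists under (H), because elementary extensions of $M$ are henselian. It persists under (N), because the new field lies in an ultrapower of the previous one.

Let $L/M$ be finite. Along such sequences the ramification index is bounded by $[L:M]$. By Proposition \ref{progress}, there is therefore a good extension $M'/M$ such that $LM'$ has an orthogonal basis over $M'$. The number of basis elements with value in a given class modulo $vM'$ is at most the residue degree. Hence $LM'/M'$ is defectless.

Starting from $K_0=K$, treat all finite extensions of $K_n$ in turn, by transfinite induction. We obtain a good extension $K_{n+1}/K_n$ over which all of them become defectless. The union $K^*$ of the fields $K_n$ is a good extension of $K$. Every finite extension of $K^*$ is of the form $LK^*$, with $L$ finite over some $K_n$, and so it is defectless.
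\end{proof}

\begin{remark}
The value group is enlarged in this construction, and its rank may grow. Thus the proof of Theorem \ref{main} passes through valuations of higher rank even when $v$ has rank one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{VT} M. Alberich-Carrami\~nana, J. Gu\`ardia, E. Nart and J. Ro\'e, \emph{Valuative trees of valued fields}, J. Algebra \textbf{614} (2023), 71--114.

\bibitem{BG} K. J. Becher and D. Grimm, \emph{Nonsplit conics in the reduction of an arithmetic curve}, Math. Z. \textbf{306} (2024).

\bibitem{BGu} K. J. Becher and P. Gupta, \emph{A ruled residue theorem for function fields of conics}, J. Pure Appl. Algebra \textbf{225} (2021).

\bibitem{BGM} K. J. Becher, P. Gupta and S. C. Mishra, \emph{A ruled residue theorem for function fields of elliptic curves}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995), 361--398.

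\bibitem{EP} A. J. Engler and A. Prestel, \emph{Valued fields}, Springer, Berlin, 2005.

\bibitem{Epp} H. Epp, \emph{Eliminating wild ramification}, Invent. Math. \textbf{19} (1973), 235--249.

\bibitem{GMP} B. Green, M. Matignon and F. Pop, \emph{On valued function fields I}, Manuscripta Math. \textbf{65} (1989), 357--376.

\bibitem{GM} P. Gupta and S. C. Mishra, \emph{A ruled residue theorem for function fields of hyperelliptic curves}, preprint.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. \textbf{9} (1942), 303--321.

\bibitem{KG} S. K. Khanduja and U. Garg, \emph{Residue fields of valued function fields of conics}, Proc. Edinburgh Math. Soc. \textbf{36} (1993), 469--478.

\bibitem{KuhlS} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{KuhlAT} F.-V. Kuhlmann, \emph{Approximation types describing extensions of valuations to rational function fields}, Math. Z. \textbf{301} (2022), 2509--2546.

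\bibitem{Mat} H. Mathieu, \emph{Das Verhalten des Geschlechts bei Konstantenreduktionen algebraischer Funktionenk\"orper}, Arch. Math. \textbf{20} (1969), 597--611.

\bibitem{Nag} M. Nagata, \emph{A theorem on valuation rings and its applications}, Nagoya Math. J. \textbf{29} (1967), 85--91.

\bibitem{NN} E. Nart and J. Novacoski, \emph{The defect formula}, Adv. Math. \textbf{428} (2023), 109153.

\bibitem{NNP} E. Nart, J. Novacoski and G. Peruginelli, \emph{A topological approach to key polynomials}, arXiv:2404.08357.

\bibitem{Ohm} J. Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc. Amer. Math. Soc. \textbf{89} (1983), 16--18.

\bibitem{PS} G. Peruginelli and D. Spirito, \emph{The Zariski--Riemann space of valuation domains associated to pseudo-convergent sequences}, Trans. Amer. Math. Soc. \textbf{373} (2020), 7959--7990.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

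\bibitem{Vaq} M. Vaqui\'e, \emph{Famille admissible de valuations et d\'efaut d'une extension}, J. Algebra \textbf{311} (2007), 859--876.

\end{thebibliography}
\end{document}
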